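# Deformed chiral de Rham cohomology of toric varieties in all conformal weights

Claude

*Autonomous unpublished manuscript*

Let $X$ be a smooth complete toric variety and $\Omega^{ch}_X$ its chiral de Rham complex [MSV]. Borisov [B] realized the vertex algebra $H^*(X,\Omega^{ch}_X)$ as the cohomology of a degenerate lattice vertex algebra with respect to an explicit differential $D$. Malikov and Schechtman [MS1] deformed this lattice algebra to a family $V_{L,\phi}$. They identified its cohomology with respect to $D+Q_0$, where $Q_0$ is the chiral de Rham differential, with Batyrev's ring $QH_\phi$.

Their theorem leaves two problems open. First, $Q_0$ destroys everything of nonzero conformal weight. The actual deformation of $H^*(X,\Omega^{ch}_X)$ is $H_D(V_{L,\phi})$, which Frenkel and Losev [FL] relate to the sigma model with instantons included, and it is computed in [MS1] only for $\mathbb P^N$. Second, if $X$ is not Fano, Batyrev's ring need not be the quantum cohomology defined by Gromov–Witten invariants.

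This note treats both problems. To a finite-dimensional complete intersection algebra $\mathcal A$ we attach a vertex algebra $\mathcal D^{ch}(\mathcal A)$ of chiral differential operators on $\operatorname{Spec}\mathcal A$. It equals $\mathcal A$ if $\mathcal A$ is semisimple. Otherwise it is noncommutative and nonzero in every nonnegative weight. In §3 we prove that
$$H_D(V_{L,\phi})\cong\mathcal D^{ch}(QH_\phi)$$
whenever $QH_\phi$ is finite-dimensional. For all $X$ and $\phi$, we show that *$D$ alone computes $QH_\phi$ if and only if $QH_\phi$ is semisimple*. This holds for generic $\phi$, and fails for some Kähler classes on a del Pezzo surface.

In §4 we do the same for the *big Gromov–Witten* quantum cohomology of every smooth projective toric variety. The weight zero cohomology of the deformed complex is the big quantum cohomology. Each positive weight component is a torsion module supported exactly on the non-semisimple locus.

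In §5 we return to the undeformed algebra. We compute each $H^i(X,\Omega^{ch}_X)$ in all torus weights outside finitely many hyperplanes. We have no formula for the remaining torus weights, and we show that the invariant part already depends on the Hilbert function of the set of ray generators.

Complexes like the one defining $\mathcal D^{ch}(\mathcal A)$ go back to Witten [W]. They were studied for fat points in [MS2] and for critical loci in [Bou1, Bou2], and we claim no novelty for their construction. The presentation of big quantum cohomology as a Jacobi ring is taken from [I2, CCIT]. The alternating sum of our formulas in §5 is the elliptic genus formula of Borisov and Libgober [BL].

## §1. Borisov's complex

**1.1.** *The lattice algebra.* We mostly follow the notation of [MS1]. Let $L=L_A\oplus L_B$, where $L_A$ and $L_B$ are isotropic lattices with dual bases $A^i$, $B^i$, $1\le i\le N$. Let $F$ be the free supercommutative $\mathbb C$-algebra on even generators $A^i_{-k},B^i_{-k}$ and odd generators $\Psi^i_{-k},\Phi^i_{1-k}$, $k\ge1$. The opposite modes act as derivations, with supercommutators
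$$[A^i_k,B^j_l]=k\delta_{ij}\delta_{k+l,0},\qquad[\Psi^i_k,\Phi^j_l]=\delta_{ij}\delta_{k+l,0}.$$
The space $V_L=F\otimes\mathbb C[L]$ is a vertex superalgebra. Here $A^i_0$ and $B^i_0$ act on $Fe^\alpha$ by $(A^i,\alpha)$ and $(B^i,\alpha)$. The basic fields are $x(z)=\sum x_kz^{-k-1}$ for $x=A^i,B^i,\Psi^i$, and $\Phi^i(z)=\sum\Phi^i_kz^{-k}$. The Virasoro element is $\omega=\sum_i(A^i_{-1}B^i_{-1}+\Phi^i_{-1}\Psi^i_{-1})1$. We write $T=L_{-1}$ and denote the residue by $\int$.

Put $\Delta^i(z)=\sum_{k\ne0}A^i_{-k}z^k/k$. For $a=\sum a_iA^i$ put $\Delta^a=\sum a_i\Delta^i$ and $\Psi^a=\sum a_i\Psi^i$. Define $\Phi^\mu$ for $\mu\in L_B\otimes\mathbb C$ in the same way.

We use three gradings.

* The component of *momentum* $m\in L_B$ is $V_L[m]=F\otimes\mathbb C[L_A]e^m$.
* The *weight* is the eigenvalue of $L_0$. The vector $e^{m+a}$ has weight $(m,a)$, and a mode $x_{-k}$ adds $k$.
* The *charge* is the number of $\Phi$'s minus the number of $\Psi$'s.

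The part of $F$ of weight $w$ and charge $p$ is denoted $F^p_w$. The sign cocycle is chosen so that, on $V_L[m]$,
$$e^a(z)=z^{(m,a)}e^a\exp\Delta^a(z),\qquad a\in L_A.\tag{1.1}$$

For $f=(f_1,\dots,f_N)\in\mathbb C[L_A]^N$ let
$$D_f=\int\sum_if_i(z)\Psi^i(z).\tag{1.2}$$
This is a square zero derivation of all the $n$-th products. It preserves momentum and weight and lowers the charge by one. Define derivations $\theta_i$ of $\mathbb C[L_A]$ by $\theta_ie^a=a_ie^a$. If $f_i=\theta_iW$, we write $D_W$ for $D_f$.

**1.2.** *The degeneration attached to a fan.* Let $\Sigma$ be the fan of $X$, with primitive ray generators $\xi_1,\dots,\xi_n\in L_A$. Each $a\in L_A$ is uniquely a sum $\sum\psi_j(a)\xi_j$ with $\psi(a)\in\mathbb Z^n_{\ge0}$ supported on a cone. The *height* of $Fe^{m+a}$ is $\sum_j\psi_j(a)$.

The vertex algebra $V_L^\Sigma$ is obtained from $V_L$ by setting the products of $Fe^{m+a}$ and $Fe^{m'+b}$ to zero unless $a$ and $b$ lie in a common cone. This turns $\mathbb C[L_A]$ into the Stanley–Reisner ring $\mathbb C[\Sigma]$. Borisov's differential is $D=D_W$ with $W=\sum_je^{\xi_j}$. It raises the height by one.

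Let $\Omega^{ch,p}_{X,w}$ be the component of $\Omega^{ch}_X$ of weight $w\ge0$ and fermionic number $p$. Each $H^*(X,\Omega^{ch}_{X,w})$ is finite-dimensional, and $\Omega^{ch,p}_{X,0}=\Omega^p_X$.

**Theorem 1.2.** ([B]; see also [MS1, 1.3] and [GM, §3].) *We have $H_D(V_L^\Sigma)=H^*(X,\Omega^{ch}_X)$. The part of momentum $m$, weight $w$, height $i$ and charge $p-i$ is the torus eigenspace $H^i(X,\Omega^{ch,p}_{X,w})[m]$.*

**1.3.** *Momentum zero.* Let $K\supset\mathbb C$ be a field, and let $R$ be a commutative $K$-algebra with commuting $K$-linear derivations $\theta_1,\dots,\theta_N$. Following the Taylor series construction of [MSV], put $\mathcal V(R)=R\otimes_{\mathbb C}F$, with $A^i_0=0$, $B^i_0=\theta_i$, and
$$r(z)=\sum_{\alpha\in\mathbb Z^N_{\ge0}}\frac{\theta^\alpha r}{\alpha!}\,\Delta(z)^\alpha,\qquad r\in R.$$
These fields satisfy $[B^i_k,r(z)]=z^k(\theta_ir)(z)$ and $[L_{-1},r(z)]=\partial_zr(z)$. They commute with each other and with $A,\Phi,\Psi$. By the existence theorem [K, 4.5], $\mathcal V(R)$ is a conformal vertex algebra with nonnegative weights. It is functorial in $(R,\theta)$, and
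$$\mathcal V(\mathbb C[L_A])=V_L[0],\qquad\mathcal V(\mathbb C[\Sigma])=V_L^\Sigma[0].$$

Formula (1.2) defines $D_f$ for every $f\in R^N$. The vector $\sum f_i\Psi^i_{-1}$ is primary of weight one, so $D_f\omega=0$. In weight zero, $D_f=\sum f_i\,\partial/\partial\Phi^i_0$, and we get the Koszul complex $\operatorname{Kos}(f,R)$.

**Lemma 1.3.**

(i) *Suppose that a homomorphism $R\to R'$ commutes with the $\theta_i$ and induces a quasi-isomorphism of Koszul complexes. Then $\mathcal V(R)\to\mathcal V(R')$ is a quasi-isomorphism. If $\operatorname{Kos}(f,R)$ has finite-dimensional homology, so does each weight component of $\mathcal V(R)$.*

(ii) *The part of $H_{D_f}(\mathcal V(R))$ of weight $1$ and charge $-1$ is the cokernel of the matrix $(\theta_jf_i)$ acting on $(R/(f))^N$.*

(iii) *If this matrix is not invertible over $R/(f)$, then $H_{D_f}(\mathcal V(R))$ is noncommutative and nonzero in every weight $w\ge0$.*

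**Proof.** (i) Each term of $D_f-\sum f_i\Psi^i_0$ is an element of $R$ times a monomial of weight zero in the modes of $A$ and $\Psi$, not all of index zero. Such a monomial contains a negative mode, so it increases the number of factors $A_{-k},\Psi_{-k}$. In weight $w$ this number is at most $w$. We obtain a finite functorial filtration whose associated graded complex is a finite sum of copies of $\operatorname{Kos}(f,R)$. Both assertions follow.

(ii) The cochains in question form the module $\bigoplus R\Psi^i_{-1}$, and all of them are cocycles. The coboundaries are spanned by
$$D_f(rA^j_{-1})=0,\qquad D_f(r\Phi^j_0\Psi^i_{-1})=rf_j\Psi^i_{-1},\qquad D_f(rB^j_{-1})=-\sum_ir\,(\theta_jf_i)\Psi^i_{-1}.$$

(iii) By (ii), the cohomology is nonzero in weights $0$ and $1$. So $\omega_{(1)}=L_0$ is a nonzero operator, and the cohomology is noncommutative.

It remains to see that $L_{-1}$ is injective on cohomology of weight $w>0$. Suppose $v\neq0$ has weight $w$ and $L_{-1}v=0$. Then
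$$L_{-1}L_1^kv=-k(2w-k+1)L_1^{k-1}v.$$
Hence $L_1^{2w}v$ is a nonzero vector of weight $-w$, which is impossible. $\square$

## §2. Chiral differential operators on a finite scheme

From now on $K\supset\mathbb C$ is algebraically closed.

**2.1.** *The vertex algebra $\mathcal D^{ch}(\mathcal A)$.* A finite-dimensional commutative $K$-algebra is a *complete intersection* if each of its local factors has the form $K[[t_1,\dots,t_e]]/(f_1,\dots,f_e)$, $e\ge0$. For a local algebra $\mathcal A$ so presented, apply 1.3 with $e$ in place of $N$ and $\theta_i=\partial/\partial t_i$, and put
$$\mathcal D^{ch}(\mathcal A)=H_{D_f}\bigl(\mathcal V(K[[t_1,\dots,t_e]])\bigr).$$
For general $\mathcal A$, take the product over the local factors. Isomorphisms of vertex algebras below preserve weight and charge. They are not required to preserve $\omega$.

**Proposition 2.1.** *Up to isomorphism, $\mathcal D^{ch}(\mathcal A)$ depends only on $\mathcal A$. Its weight components are finite-dimensional, and the one of weight zero is $\mathcal A$. If $\mathcal A$ is semisimple, then $\mathcal D^{ch}(\mathcal A)=\mathcal A$. Otherwise $\mathcal D^{ch}(\mathcal A)$ is noncommutative and nonzero in every weight $w\ge0$.*

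**Proof.** 1) *Changes of coordinates and of equations.* We claim that the complex is unchanged up to isomorphism if $f$ is replaced by $\sigma(f)$ with $\sigma\in\operatorname{Aut}_KK[[t]]$, or by $gf$ with $g\in GL_e(K[[t]])$.

For linear $\sigma$ and constant $g$ this is clear, since $GL_e(K)$ acts separately on the bosons and on the fermions. We may therefore assume that $\sigma=\exp v$, where $v=\sum v_j\theta_j$ and $v_j\in(t)^2$, or that $g=\exp b$, where $b_{ij}\in(t)$. Consider the derivations
$$\delta_v=\Bigl(\sum_j v_jB^j_{-1}\Bigr)_{(0)},\qquad\delta_b=\Bigl(\sum_{i,j}b_{ij}\Psi^i_{-1}\Phi^j_0\Bigr)_{(0)}.$$
They preserve weight and charge. For $r\in K[[t]]$ we have
$$\delta_vr=v(r),\quad\delta_v(\Psi^j_{-1}1)=0,\qquad\delta_br=0,\quad\delta_b(\Psi^j_{-1}1)=\sum_ib_{ij}\Psi^i_{-1}.$$

Give $t_i$ and $A^i_{-k}$ degree $1$, give $B^i_{-k}$ degree $-1$, and give the fermions degree $0$. All products are homogeneous for this degree, and each weight component of $\mathcal V(K[[t]])$ is complete for it. Both derivations strictly raise the degree. Hence $\exp\delta_v$ and $\exp\delta_b$ are well-defined automorphisms.

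They send $\sum f_i\Psi^i_{-1}$ to $\sum\sigma(f_i)\Psi^i_{-1}$ and $\sum(gf)_i\Psi^i_{-1}$ respectively. So they intertwine the corresponding differentials.

2) *Adding a variable.* Replace $K[[t]]$ by $K[[t,t']]$, with one new variable, and $f$ by $(f,t')$. By Lemma 1.3(i) we may use instead the complex
$$\mathcal V(K[[t]][t'])=\mathcal V(K[[t]])\otimes_K\mathcal V(K[t']).$$
The second factor is a free supercommutative algebra. Its differential is the derivation
$$\Phi_0\mapsto t',\qquad\Phi_{-k}\mapsto A_{-k}/k,\qquad B_{-k}\mapsto-\Psi_{-k}\qquad(k\ge1).$$
The generators span an acyclic complex, so this factor has cohomology $K$. Thus the cohomology is unchanged.

3) *Comparing two presentations.* Let $\mathcal A=K[[t]]/(f)=K[[t']]/(f')$, with $e$ and $e'$ variables. For suitable series $h,h'$, the kernel of $K[[t,t']]\to\mathcal A$ is generated by each of the sequences
$$(f,\ t'-h(t)),\qquad(f',\ t-h'(t')).$$
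These are obtained from $f$ and $f'$ by the operations of steps 1 and 2. Both are minimal generating sets, since the ideal has height $e+e'$. They therefore differ by an invertible matrix, and step 1 applies again.

4) *The remaining assertions.* The sequence $f$ is regular, so weight zero gives $\mathcal A$. Finiteness follows from Lemma 1.3(i). If $\mathcal A=K$, take $e=0$. If $\mathcal A\ne K$ is local, the Jacobian matrix of $f$ is not invertible, and Lemma 1.3(iii) applies. $\square$

**2.2.** *Localization.* Part (ii) of the next proposition will replace the representation theory of $\widehat{sl}_{N+1}$ used in [MS1, 2.5].

**Proposition 2.2.** *Let $R$ be as in 1.3, let $K[L_A]\to R$ be a $K$-algebra homomorphism commuting with the $\theta_i$, and let $f\in K[L_A]^N$. Assume that $\mathcal A=R/(f)$ is finite-dimensional, that $K[L_A]\to\mathcal A$ is onto, and that $\operatorname{Kos}(f,R)$ has no higher homology. Then:*

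(i) *$\mathcal A$ is a complete intersection and $H_{D_f}(\mathcal V(R))\cong\mathcal D^{ch}(\mathcal A)$;*

(ii) *there are $u_i,h_i\in\mathcal V(R)$ such that $A^i_{-1}1=Tu_i+D_fh_i$.*

**Proof.** (i) Let $x:\mathcal A\to K$ be a point, and $\mathcal A_x$ the corresponding local factor. The Taylor map
$$\tau_x:R\to K[[t_1,\dots,t_N]],\qquad r\mapsto\sum_\alpha x(\theta^\alpha r)\,t^\alpha/\alpha!,$$
is a homomorphism commuting with the derivations. It sends $e^a$ to $x(e^a)\exp(\sum a_it_i)$, so it identifies $K[[t]]$ with the completion of $K[L_A]$ at $x$.

Put $J_x=K[[t]]/(\tau_xf)$. The induced map $\mathcal A_x\to J_x$ has dense finite-dimensional image, so it is onto. On the other hand, $\mathcal A_x$ is a local Artinian quotient of $K[L_A]/(f)$, hence a quotient of $J_x$. Thus $\mathcal A_x\cong J_x$, and $\tau_xf$ is a regular sequence.

It follows that $R\to\prod_xK[[t]]$ induces a quasi-isomorphism of Koszul complexes. Apply Lemma 1.3(i).

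(ii) The subspace $R[A^j_{-k}]$ is a commutative vertex subalgebra consisting of cocycles. Its image $\mathcal C$ in cohomology is a commutative algebra with derivation $T$. Since $f_j=D_f(\Phi^j_01)$, the map $R\to\mathcal C$ factors through $\mathcal A$.

The element $e^{A^i}$ is a unit of $\mathcal A$. So it equals $c\exp u_i$, where $c$ is a linear combination of idempotents and $u_i$ is nilpotent. Derivations kill idempotents. Therefore, in $\mathcal C$,
$$A^i_{-1}1=e^{-A^i}\,Te^{A^i}=Tu_i.$$
Lifting $u_i$ to $R$ gives the assertion. $\square$

## §3. The family of Malikov and Schechtman

**3.1.** *Statements.* Let $\phi$ be a real piecewise linear function on $\Sigma$. By its definition in [MS1, 4.2], the complex $(V_{L,\phi},D)$ is isomorphic, through the rescaling $e^a\mapsto e^{-\phi(a)}e^a$, to $(V_L,D_W)$ with
$$W=\sum_jc_je^{\xi_j},\qquad c_j=e^{-\phi(\xi_j)}.\tag{3.1}$$
We identify the two complexes and put $f_i=\theta_iW$. The complexification of Batyrev's ring is
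$$QH_\phi=\mathbb C[L_A]/(f_1,\dots,f_N),$$
see [Bat] and [MS1, 4.2]. It is the part of $H_D(V_{L,\phi})$ of momentum, weight and charge zero.

**Theorem 3.1A.** *Let $X$ be any smooth complete toric variety.*

(i) *If $QH_\phi$ is finite-dimensional, then $H_D(V_{L,\phi})\cong\mathcal D^{ch}(QH_\phi)$.*

(ii) *For arbitrary $\phi$, the equality $H_D(V_{L,\phi})=QH_\phi$ holds if and only if $QH_\phi$ is semisimple.*

The next theorem explains what happens without the finiteness assumption.

**Theorem 3.1B.** *For arbitrary $\phi$ and $m\in L_B$, the space $H_D(V_{L,\phi})[m]$ is nonzero if and only if $W$ has a critical point $(x_1,\dots,x_N)\in(\mathbb C((z))^\times)^N$ with $\operatorname{ord}x_i=(m,A^i)$ for all $i$.*

**3.2.** *Proof of Theorem 3.1A.* (i) The $N$ functions $f_i$ cut out a finite subscheme of a smooth $N$-fold, so their Koszul complex has no higher homology. Proposition 2.2 therefore applies to $R=\mathbb C[L_A]$.

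Taking zero modes in part (ii) of that proposition gives the following identity on all of $V_L$:
$$A^i_0=[D,(h_i)_{(0)}].\tag{3.2}$$
Since $A^i_0$ acts on $V_L[m]$ by $(m,A^i)$, the complex $V_L[m]$ is acyclic for $m\ne0$. The cohomology of $V_L[0]$ is given by Proposition 2.2(i).

(ii) If $QH_\phi$ is finite-dimensional, combine (i) with Proposition 2.1. Otherwise $QH_\phi$ is not semisimple, and the critical locus of $W$ contains a curve. A branch of this curve leaving the torus is a $\mathbb C((z))$-point of nonzero order. Theorem 3.1B then gives cohomology of nonzero momentum. $\square$

**3.3.** *Proof of Theorem 3.1B.* Write $x_i=z^{(m,A^i)}\gamma_i$ with $\gamma_i\in\mathbb C[[z]]^\times$, and abbreviate the equations to $f(z^m\gamma)=0$.

We use Greenberg's theorem [Gr] in the following form. For a finite system of polynomial equations over $\mathbb C[z]$ there is an $r$ such that solvability modulo $z^r$ implies solvability in power series algebraic over $\mathbb C(z)$. It applies here after clearing powers of $z$ and adding unknowns for the $\gamma_i^{-1}$.

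1) *Suppose there is no solution.* On $V_L[m]$ write $f_i(z)=\sum_lg_{il}z^l$. Then $g_{il}=[D,\Phi^i_{-l}]$.

Setting the positive modes of $A$ to zero turns $g_{il}$ into an element $\bar g_{il}$ of the ring $\mathbb C[L_A][A^j_{-k}]$. By (1.1), the $\bar g_{il}$ are the coefficients of $f_i(z^m\gamma)$ for the universal invertible series
$$\gamma_j=e^{A^j}\exp\sum_{k>0}A^j_{-k}z^k/k.$$
By Greenberg's theorem, finitely many of the $\bar g_{il}$ have no common zero. So there is a finite relation $\sum r_{il}\bar g_{il}=1$ in this ring.

The $r_{il}$ commute with $D$, so $\sum r_{il}g_{il}$ is null-homotopic. It differs from the identity by an operator that lowers the degree in the variables $B^j_{-k}$, so it is invertible. Hence $V_L[m]$ is acyclic.

2) *Suppose there is a solution.* We may take the $\gamma_i$ algebraic over $\mathbb C(z)$. Then $\mathbb C(z,\gamma)\subset\mathbb C((z))$ is the function field of a smooth projective curve $C$, and the embedding is given by expansion at a point $o$ with local parameter $z$.

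Let $\mathcal O=\Gamma(C\setminus o,\mathcal O_C)$, and let $P$ be the set of positive pole orders of its elements. By Riemann–Roch, $P$ omits only finitely many positive integers. For $k\in P$ choose $h_k=z^{-k}+\cdots\in\mathcal O$ with no constant term and no term $z^{-k'}$, $k'\in P\setminus\{k\}$.

Assume that $V_L[m]$ is acyclic. Acyclicity passes to cokernels of injective chain endomorphisms, to kernels of surjective ones, and to direct limits. Dividing successively by the $e^{A^i}-\gamma_i(0)$, we get an acyclic complex with underlying space $F$. In it,
$$e^a(z)=z^{(m,a)}\gamma(z)^a\exp\sum_ia_i\zeta^i(z),\qquad\zeta^i(z)=\Delta^i(z)-\log\frac{\gamma_i(z)}{\gamma_i(0)}=\sum_{l\ne0}\zeta^i_lz^l.$$
For $l>0$, the $\zeta^i_l$ may replace the $A^i_{-l}$ as polynomial generators of $F$, while $\zeta^i_{-l}=-\partial/\partial B^i_{-l}$.

Define commuting chain endomorphisms $\eta^i_l$ by
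$$\zeta^i(z)=\sum_{k\in P}\zeta^i_{-k}h_k(z)+\sum_l\eta^i_lz^l.$$
Here $l$ runs over the positive integers and the finitely many negative integers with $-l\notin P$.

The $\eta^i_l$ with $l<0$ are linearly independent constant-coefficient derivations of $\mathbb C[B^j_{-k}]$. Each is therefore surjective on the joint kernel of the preceding ones. Let $M\subset\mathbb C[B^j_{-k}]$ be their joint kernel. It contains $1$.

Pass to the joint kernel in $F$, and then divide successively by the $\eta^i_l$ with $l>0$. Each of these is injective at its turn, being monic in the variable $\zeta^i_l$. The result is an acyclic complex $M\otimes F^{\rm fer}$ on which all the $\eta^i_l$ vanish. Here $F^{\rm fer}$ is the fermionic factor of $F$.

3) *The contradiction.* Put $U=\sum_jz^{(m,\xi_j)}\gamma^{\xi_j}\mathcal O$. On $M$ we have $\zeta^i(z)=\sum_{k\in P}\zeta^i_{-k}h_k(z)$, and only finitely many monomials in the $\zeta^i_{-k}$ act nontrivially on a given vector. Since $\mathcal O$ is a ring,
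$$f_i(z)M\subset M\otimes U,\qquad f_i(z)1=f_i(z^m\gamma)=0.$$

For $g\in\mathbb C((z))^N$ write $\Psi(g)=\int\sum g_i(z)\Psi^i(z)$, and define $\Phi(g)$ likewise. Then $[\Psi(g),\Phi(g')]=\int\sum g_ig_i'$. Every $1\otimes v$ is a cocycle, and all coboundaries lie in $M\otimes\Psi(U^N)F^{\rm fer}$. So acyclicity implies
$$F^{\rm fer}=\Psi(U^N)F^{\rm fer}.\tag{3.3}$$

Some nonzero rational function multiplies $U$ into $\mathcal O$, and nonzero elements of $\mathcal O$ have order at most $0$. Hence $U\cap z^c\mathbb C[[z]]=0$ for some $c\ge0$. The vector
$$v=\prod_i\prod_{0\le l<c}\Phi^i_{-l}\,1$$
is killed by $\Phi(z^{-c}\mathbb C[[z]]^N)$.

By (3.3), $v=\sum_{s=1}^r\Psi(g_s)v_s$ with linearly independent $g_s\in U^N$. Hence $\Psi(g_1)\cdots\Psi(g_r)v=0$. The $g_s$ remain independent modulo $z^c\mathbb C[[z]]^N$, so there are $g'_s\in z^{-c}\mathbb C[[z]]^N$ dual to them under the residue pairing. Applying $\Phi(g'_r)\cdots\Phi(g'_1)$ gives $v=0$, a contradiction. $\square$

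**3.4. Remarks.** (i) The pairs $(c,x)$ such that $x$ is a critical point of $\sum c_je^{\xi_j}$ form a vector bundle of rank $n-N$ over the torus. By generic smoothness, its projection to $\mathbb C^n$ is étale over a nonempty Zariski open set. This is the familiar generic semisimplicity, cf. [I1, OT].

Thus, for every $X$, we have $H_D(V_{L,\phi})=QH_\phi$ on an open dense set of $\phi$. For $\mathbb P^N$ the ring is always semisimple, and we recover [MS1, Theorem 2.5A].

(ii) If $X$ is Fano, then $QH_\phi$ is its small quantum cohomology [Bat, Giv], so Theorem 3.1A(i) always applies. Semisimplicity may fail, as was observed in [OT].

For an example in dimension two, write $x=e^{A^1}$, $y=e^{A^2}$, and take the del Pezzo surface of degree six with
$$W=2\varepsilon(x+x^{-1}+y+y^{-1})+\varepsilon(xy+x^{-1}y^{-1}),\qquad0<\varepsilon<1/4.$$
The corresponding $\phi$ is strictly convex. Up to a unit, $f_1-f_2=(x-y)(1+xy)$. On the curves $x=y$ and $xy=-1$, the function $f_1$ is a unit times $(x-1)(x+1)^3$ and $x^2-1$ respectively. Hence
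$$H_D(V_{L,\phi})\cong\mathbb C^3\times\mathcal D^{ch}\bigl(\mathbb C[t]/(t^3)\bigr).$$
This is a noncommutative conformal vertex algebra with nonnegative weights and quantum cohomology in weight zero, of the kind asked about in [MS1, 2.5.1].

(iii) Take the surface with the eight rays $(\pm1,0),(0,\pm1),(\pm1,\pm1)$, and
$$W=\varepsilon\bigl((x+2+x^{-1})(y+2+y^{-1})-4\bigr),\qquad0<\varepsilon<1/4.$$
Again $\phi$ is strictly convex. The critical locus consists of the curves $x=-1$ and $y=-1$ and the point $(1,1)$. So the momenta occurring in $H_D(V_{L,\phi})$ form the set $\mathbb ZB^1\cup\mathbb ZB^2$.

Here $f_1,f_2$ is not a regular sequence. The finiteness assumption is therefore also needed in [MS1, Theorem 4.2].

## §4. Gromov–Witten quantum cohomology

In this section $X$ is any smooth projective toric variety.

**4.1.** *The formal family.* Identify $H_2(X,\mathbb Z)$ with the lattice of relations among the $\xi_j$, a subgroup of $\mathbb Z^n$. The class
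$$\beta(a,b)=\psi(a)+\psi(b)-\psi(a+b)$$
lies in the Mori cone. It vanishes exactly when $a$ and $b$ lie in a common cone.

Let $[a]\in H^*(X)$ be the monomial in the toric divisors with exponents $\psi(a)$. Choose a finite set $E\subset L_A$ such that the $[a]$, $a\in E$, form a basis of $H^*(X)$.

Let $\Lambda$ be the ring of formal series in variables $s_a$, $a\in E$, and in monomials $q^\beta$, where $\beta$ runs over the integral classes of the Mori cone. It is a complete Noetherian local domain, with maximal ideal $\mathfrak m$.

Let $R$ be the $\Lambda$-algebra with basis $e^a$, $a\in L_A$, and product $e^ae^b=q^{\beta(a,b)}e^{a+b}$. Let $\hat R$ be its $\mathfrak m$-adic completion, and put
$$W=\sum_je^{\xi_j}+\sum_{a\in E}s_ae^a,\qquad f_i=\theta_iW.$$
We use the following result, with the equivariant parameters set to zero.

**Theorem 4.1.** ([I2, Theorem 1.1], [CCIT, Theorems 4.28 and 5.13].) *There is an element $\tau\in H^*(X)\otimes\mathfrak m$, congruent to $\sum s_a[a]$ modulo $(s)^2$ and the $q^\beta$ with $\beta\ne0$, and an isomorphism of $\Lambda$-algebras*
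$$\hat R/(f)\cong(H^*(X)\otimes\Lambda,\star_\tau),$$
*where $\star_\tau$ is the big quantum product.*

Since $s\mapsto\tau$ is an invertible change of variables, this algebra is the whole big quantum cohomology. We denote it by $QH(X)$.

In $V_L\otimes\Lambda$, multiply the products of $Fe^{m+a}$ and $Fe^{m'+b}$ by $q^{\beta(a,b)}$. The result is a vertex algebra, because these factors come from the rescaling $e^a\mapsto q^{\psi(a)}e^a$. Equip it with $D=D_W$ and $Q_0=\sum_{i,k}A^i_{-k}\Phi^i_k$. Modulo $\mathfrak m$ it is Borisov's complex.

Let $\hat V$ be the direct sum of the $\mathfrak m$-adic completions of its components of fixed momentum, weight and charge. The $n$-th products and the operators $T,D,Q_0$ extend to $\hat V$, and $\hat V[0]=\mathcal V(\hat R)$. Outside momentum zero, locality holds only $\mathfrak m$-adically. There we shall use only finite identities between products, and these survive completion and base change.

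A *point* is a $\mathbb C$-algebra homomorphism $\Lambda\to K$, with $K$ algebraically closed. It is *interior* if no $q^\beta$ is sent to zero. We write $QH_K=QH(X)\otimes_\Lambda K$.

**4.2.** *The cohomology of the family.*

**Theorem 4.2.**

(i) *$H_D(\hat V)$ vanishes in negative weights and equals $QH(X)$ in weight zero. Moreover, $H_{D+Q_0}(\hat V)=QH(X)$.*

(ii) *At every interior point, $H_D(\hat V\otimes_\Lambda K)\cong\mathcal D^{ch}(QH_K)$.*

(iii) *At every point, $H_D(\hat V\otimes_\Lambda K)=QH_K$ if and only if $QH_K$ is semisimple.*

(iv) *For each $w>0$, the weight $w$ part of $H_D(\hat V)$ is a finitely generated torsion $\Lambda$-module. Its support is exactly the locus where $QH(X)$ is not semisimple.*

**Proof.** 1) *Reduction to finite complexes.* Write $D=D_0+D'$, where $D_0$ is the $\Lambda$-linear extension of Borisov's differential and $D'\equiv0$ modulo $\mathfrak m$. Choose a contraction of $(V_L^\Sigma,D_0)$ onto its cohomology, homogeneous for the three gradings, with homotopy $h$.

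The operator $hD'$ is topologically nilpotent on each completed component. So the homological perturbation lemma [Cr] applies. Together with Theorem 1.2, it shows that $\hat V_w$ is $\Lambda$-linearly homotopy equivalent to a complex of finite free modules
$$P_w=H^*(X,\Omega^{ch}_{X,w})\otimes\Lambda.$$

For $w<0$ we have $P_w=0$. The Hodge cohomology of $X$ is torus invariant and of type $(p,p)$, so $P_0$ lies in momentum zero and charge zero. Thus $\operatorname{Kos}(f,\hat R)$ has no higher homology, and the weight zero cohomology of $\hat V$ is $\hat R/(f)=QH(X)$.

These statements persist after any base change. By Nakayama's lemma, the $e^a$ with $a\in E$ generate $QH(X)$ as a $\Lambda$-module.

2) *The differential $D+Q_0$.* Let $G=\sum_iB^i_{-1}\Psi^i_{-1}1$. Then $Q_0G=\omega$, $Q_0W=0$, and $\sum f_i\Psi^i_{-1}=G_{(0)}W$. Hence $[Q_0,D]=(TW)_{(0)}=0$. Also $DG=0$, because the matrix $(\theta_i\theta_jW)$ is symmetric. Therefore
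$$(D+Q_0)G=\omega,\qquad(D+Q_0)\Psi^i_{-1}1=A^i_{-1}1.$$
So $L_0$ and the $A^i_0$ are null-homotopic, and only weight and momentum zero contribute to the cohomology. There $Q_0=0$. This proves (i).

3) *Interior points.* At an interior point, $\beta\mapsto q^\beta$ extends to a character $\chi:\mathbb Z^n\to K^\times$. The map $e^a\mapsto\chi(\psi(a))e^a$ identifies $R\otimes_\Lambda K$ with $K[L_A]$, compatibly with the $\theta_i$.

By step 1, the algebra $\hat R\otimes_\Lambda K$ satisfies the assumptions of Proposition 2.2. Identity (3.2) then holds on $\hat V\otimes_\Lambda K$, so nonzero momenta are acyclic. Proposition 2.2(i) now gives (ii).

4) *Semisimple points are interior.* At a point which is not interior, the $\beta$ with $q^\beta\ne0$ lie in a proper face of the Mori cone. Choose a nonzero $\lambda\in H^2(X)$ vanishing on this face. By the divisor equation, $\lambda\star_\tau$ coincides with $\lambda\cup$ modulo the ideal generated by the remaining $q^\beta$. (This ideal is closed, since $\Lambda$ is Noetherian.) So $\lambda$ is a nonzero nilpotent of $QH_K$.

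Consequently, if $QH_K$ is semisimple, then (ii) applies and gives $H_D(\hat V\otimes_\Lambda K)=QH_K$.

5) *Points which are not semisimple.* We claim that, at any point, invertibility of $(\theta_jf_i)$ over $QH_K$ forces $QH_K$ to be semisimple.

Consider the finite type scheme $Y=\operatorname{Spec}(R\otimes_\Lambda K)$. The $L_A$-grading defines a torus action on $Y$, generated by the vector fields $\theta_j$. The nilradical and the minimal primes are homogeneous. Since $(e^a)^k=e^{ka}\ne0$, the scheme $Y$ is reduced. Since the graded components are one-dimensional, $\dim Y\le N$.

By step 1, $\operatorname{Spec}QH_K$ is a closed subscheme of $\{f=0\}\subset Y$. Let $x$ be one of its points. If $(\theta_jf_i)(x)$ is invertible, the $\theta_j$ are independent at $x$, so the orbit of $x$ has dimension $N$. This orbit is dense in a component of $Y$. It therefore meets the smooth locus, and so lies in it. The $f_i$ are then local coordinates at $x$, and the local factor of $QH_K$ at $x$ is $K$. This proves the claim.

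If $QH_K$ is not semisimple, Lemma 1.3(iii) now shows that $\hat V[0]\otimes_\Lambda K$ has cohomology in every weight $w\ge0$. Together with step 4 this proves (iii).

6) *Supports.* A bounded complex of finite free modules is acyclic at a prime if and only if it is acyclic over the residue field. Steps 1, 4 and 5 therefore give the finite generation and the support stated in (iv).

For the torsion property it suffices to find one semisimple point. Take $s=0$ and the generic point in $q$. After enlarging $K$, we may choose $\chi$ in step 3 so that the coefficients $\chi(\psi(\xi_j))$ of $W$ are algebraically independent over $\mathbb C$. Then $K[L_A]/(f)$ is semisimple by Remark 3.4(i), and so is its quotient $QH_K$. $\square$

**Remark.** Part (ii) does not extend to all points. At the closed point for $X=\mathbb P^1$, the part of weight $1$ and charge $-1$ contains $H^0(\mathbb P^1,T_{\mathbb P^1})$, which has dimension $3$. In $\mathcal D^{ch}(\mathbb C[t]/(t^2))$ this part has dimension $1$, by Lemma 1.3(ii).

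## §5. Cohomology of the chiral de Rham complex

Here $X$ is again any smooth complete toric variety.

**5.1.** *Regular momenta.* Put $m_j=(m,\xi_j)$. Call $m\in L_B$ *regular* if, for each integer $k$, the $\xi_j$ with $m_j=k$ are linearly independent. This holds in particular when the $m_j$ are distinct.

For $I\subset\{1,\dots,n\}$ let $\Sigma_I$ be the simplicial complex of those subsets of $I$ which span a cone. We use the convention $\tilde H^{-1}(\Sigma_\emptyset)=\mathbb C$. Put
$$\Theta(y,u)=\prod_{k\ge1}\frac{(1+yu^{k-1})(1+y^{-1}u^k)}{(1-u^k)^2},$$
so that $\sum\dim F^p_w\,y^pu^w=\Theta^N$.

**Theorem 5.1.** *For every regular $m$ and every $i$, the following identity holds in $\mathbb C(y)((u))$:*
$$\sum_{p,w}\dim H^i(X,\Omega^{ch,p}_{X,w})[m]\;y^pu^w=\frac{\Theta(y,u)^N}{\prod_{j=1}^n(1+yu^{m_j})}\sum_I\dim\tilde H^{i-1}(\Sigma_I,\mathbb C)\prod_{j\in I}yu^{m_j}.$$

**Proof.** We have $V_L^\Sigma[m]=F\otimes\mathbb C[\Sigma]$ and
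$$D=\sum_jS_j\otimes e^{\xi_j},\qquad S_j=\int z^{m_j}\Psi^{\xi_j}(z)\exp\Delta^{\xi_j}(z).$$
The $S_j$ anticommute. The operator $S_j$ lowers the charge by $1$ and the weight in $F$ by $m_j$.

1) *A Clifford algebra.* By regularity there are $\mu_l\in L_B\otimes\mathbb C$ such that $(\mu_l,\xi_j)=\delta_{jl}$ whenever $m_j=m_l$. Put
$$C_{jl}=[S_j,\Phi^{\mu_l}_{-m_l}]=(\mu_l,\xi_j)\int z^{m_j-m_l-1}\exp\Delta^{\xi_j}(z).$$
These operators involve only modes of $A$. They commute with each other, with the $S_j$, and with the modes of $\Phi$.

The matrix $C$ becomes the identity when all modes of $A$ are set to zero, and $\det C$ has weight zero. So every monomial of $\det C-1$ contains a positive mode and lowers the degree in the $B^i_{-k}$. It follows that $\det C$ is invertible on $F$.

Put $\pi_k=\sum_l\Phi^{\mu_l}_{-m_l}(C^{-1})_{lk}$. This operator has weight $m_k$ and charge $1$, and
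$$[S_j,\pi_k]=\delta_{jk},\qquad[\pi_j,\pi_k]=0.$$
Consequently $F=\bigwedge(\pi_1,\dots,\pi_n)\otimes F'$, where $F'=\bigcap_j\operatorname{Ker}S_j$. The character of $F'$ is $\Theta^N/\prod_j(1+yu^{m_j})$.

2) *A Koszul complex.* By step 1, $V_L^\Sigma[m]$ is the tensor product of $F'$ with the Koszul complex
$$\Bigl(\bigwedge(\pi_1,\dots,\pi_n)\otimes\mathbb C[\Sigma],\ \sum_je^{\xi_j}\,\partial/\partial\pi_j\Bigr).$$
Grade this complex by $\mathbb Z^n$, giving $\pi_j$ and $e^{\xi_j}$ the $j$-th basis vector as degree. Hochster's formula [H] says that its homology is concentrated in the characteristic vectors of subsets $I$, and that in multidegree $I$ and exterior degree $k$ it equals $\tilde H^{|I|-k-1}(\Sigma_I,\mathbb C)$.

Such a class has height $i=|I|-k$ and weight $\sum_{j\in I}m_j$. The sum of its charge and height is $|I|$. Theorem 1.2 now gives the formula. $\square$

For $\mathbb P^N$ every $m\ne0$ is regular, and only the empty set and the full set $I$ contribute. They give $H^0$ and $H^N$, in agreement with [MS1, Theorem 2.5B].

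**5.2.** *The invariant part.* Let $h_X(d)$ be the number of independent conditions imposed by the points $0,\xi_1,\dots,\xi_n\in\mathbb C^N$ on polynomials of degree at most $d$.

**Proposition 5.2.**

(i) *We have $\dim H^1(X,\Omega^{ch}_{X,1})[0]\ge N(n-N-1)$. Hence, for $N\ge2$, the equalities $H^i(X,\Omega^{ch}_X)=H^i(X,\Omega^*_X)$, $0<i<N$, proved for $\mathbb P^N$ in [MS1], cannot all hold for any other $X$.*

(ii) *For $k\ge0$, $p=1-Nk$ and $w=Nk(k+1)/2$,*
$$\dim H^0(X,\Omega^{ch,p}_{X,w})[0]=\dim F^p_w+1-h_X(k+1).$$

**Proof.** (i) Apply Lemma 1.3(ii) to $R=\mathbb C[\Sigma]$, for which $R/(f)=H^*(X)$. The entries $\theta_jf_i$ have height one. So the height one part of the cokernel is the cokernel of a map $H^0(X)^N\to H^2(X)^N$. Now $\dim H^2(X)=n-N$, which equals $1$ only for $\mathbb P^N$.

(ii) Put $S_a=\int\Psi^a(z)\exp\Delta^a(z)$. By Theorem 1.2, the space in question is the joint kernel of the $S_{\xi_j}$ on $F^p_w$.

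The target $F^{p-1}_w$ is spanned by $v_k=\prod_i\prod_{l=1}^k\Psi^i_{-l}\,1$. Hence $S_av=P_v(a)v_k$ for a polynomial $P_v$. The only monomials $v\in F^p_w$ with $P_v\ne0$ are, up to sign,
$$v=B^{i_1}_{-l_1}\cdots B^{i_r}_{-l_r}\Phi^i_lv_k,\qquad l=l_1+\dots+l_r\le k.$$
For these, $P_v(a)=(-1)^ra_ia_{i_1}\cdots a_{i_r}$. So $P_v$ runs over all polynomials of degree at most $k+1$ that vanish at $0$. Evaluation of these polynomials at the $\xi_j$ has rank $h_X(k+1)-1$. $\square$

**Remark.** The right side of the formula in Theorem 5.1 involves only the abstract simplicial complex of $\Sigma$ and the numbers $m_j$. No formula in these data can cover $m=0$.

To see this, consider the surface of Remark 3.4(iii). Its nine points lie on the cubics $a_1^3=a_1$ and $a_2^3=a_2$, so $h_X(3)\le8$. The smooth complete surface with rays
$$(0,-1),\ (1,0),\ (1,1),\ (1,2),\ (1,3),\ (0,1),\ (-1,1),\ (-1,0)$$
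has the same simplicial complex. Its nine points lie in groups of four, three and two on three parallel lines, so $h_X(3)=9$. The two surfaces therefore have different values of $\dim H^0(X,\Omega^{ch,-3}_{X,6})[0]$.
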